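# Well-posedness for the 3D inhomogeneous incompressible MHD equations with rough conductivity and a moving insulating region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3D incompressible MHD equations with a density-dependent conductivity that may vanish, so that the conducting fluid fills an unknown moving region surrounded by an insulating fluid. The density, and the conductivity inside the conductor, are only measurable and bounded above and below, with arbitrary contrast. Suppose that the conductor is initially the whole space, a Lipschitz graph domain or a bounded Lipschitz set. We prove local well-posedness in the critical space $\dot B^{1/2}_{2,1}$, and global well-posedness for small data. The main tool is a Morrey estimate for the electric current, which makes the velocity Lipschitz. We also show that some hypothesis on the geometry is necessary: for a certain bounded open conductor, there are arbitrarily small data with no solution in the same class on any time interval.

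## 1. Introduction and the main results

We consider the following Cauchy problem in $\mathbb R^3$:
$$
\left\{\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\Pi=J\times B,\qquad J=\operatorname{curl}B,\\
&\partial_tB+\operatorname{curl}E=0,\qquad J=\sigma(\rho)(E+u\times B),\\
&\operatorname{div}u=\operatorname{div}B=0,\qquad(\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0).
\end{aligned}\right.\tag{1.1}
$$
The unknowns are the density $\rho$, the velocity $u$, the pressure $\Pi$, and the magnetic and electric fields $B$ and $E$. The conductivity $\sigma(\rho)\ge0$ is a given function of the density. Where $\sigma>0$, eliminating $E$ gives the induction equation
$$\partial_tB+u\cdot\nabla B+\operatorname{curl}(\sigma(\rho)^{-1}\operatorname{curl}B)=B\cdot\nabla u .$$
Where $\sigma=0$, as in the gas or oil around a liquid metal, Ohm's law becomes the constraint $\operatorname{curl}B=0$. The system then changes type across a free boundary.

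For constant $\sigma$ and $B=0$, the critical theory with merely bounded density is due to Zhang [21], Danchin and Wang [6], and Hao, Shao, Wei, Zhang and Zhang [10]. Li, Ni and Shou [12] extended it to MHD with constant conductivity.

For variable positive conductivity, Gerbeau and Le Bris [8] constructed weak solutions. Abidi and Paicu [2] treated densities close to a constant in critical Besov spaces. Zhai and Yin [20] allowed large variations of $\rho_0^{-1}-1$ in $\dot B^{3/q}_{q,1}$. They obtained local solutions for smooth positive $\sigma$, with the diffusion written as $\operatorname{div}(\sigma^{-1}\nabla B)$, but global solutions only for constant $\sigma$.

The closest result is that of Abidi, Gui and Zhang [1]. They obtain global solutions for bounded densities and small $\dot H^{1/2}$ data, provided that the viscosity and the resistivity are close to $1$ in $L^\infty$. Their solutions are unique for constant viscosity and $\dot B^{1/2}_{2,1}$ data.

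All these works need $\sigma$ to be bounded below. Free boundary problems with a non-conducting exterior have been studied for smooth interfaces and regular data, for instance by Padula and Solonnikov [15]. We know of no result for an insulating phase at critical regularity.

Our purpose is to remove both the smallness of the contrast and the positivity of $\sigma$. We assume that $\rho_0$ and $\sigma_0=\sigma(\rho_0)$ are measurable and that, for an open set $\Omega$,
$$0<\underline\rho\le\rho_0\le\overline\rho,\qquad\underline\sigma\,1_\Omega\le\sigma_0\le\overline\sigma\,1_\Omega,\qquad\underline\sigma>0.\tag{1.2}$$
The conductor $\Omega$ is called *admissible* in each of the following cases:

- (i) $\Omega=\mathbb R^3$;
- (ii) $\Omega=\{x_3>\gamma(x_1,x_2)\}$ with $\gamma$ Lipschitz;
- (iii) $\Omega$ is bounded and has Lipschitz boundary.

The data satisfy
$$u_0,B_0\in\dot B^{1/2}_{2,1},\qquad\operatorname{div}u_0=\operatorname{div}B_0=0,\qquad\operatorname{supp}\operatorname{curl}B_0\subset\overline\Omega.\tag{1.3}$$

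Let $D_t=\partial_t+u\cdot\nabla$. For $3<p<\infty$ we use the critical quantity
$$
\mathcal N_T=\sum_{k\in\mathbb Z}\Big(\int_{(4^k,4^{k+1})\cap(0,T)}\Big[t^{\frac12}\|\nabla(u,B)\|_2^2+t^{\frac32}\|D_t(u,B)\|_2^2+t^{\frac52}\|\nabla D_tu\|_2^2+t^2\|\nabla u\|^2_{\dot B^{3/p}_{p,1}}\Big]\frac{dt}t\Big)^{\frac12}.
$$
It controls $\int_0^T\|\nabla u\|_\infty\,dt$. For an open set $O$, put
$$W(O)=\{\phi\in L^2:\ \operatorname{curl}\phi\in L^2,\ \operatorname{curl}\phi=0\text{ a.e. outside }O\}.$$

**Definition 1.1.** A triple $(\rho,u,B)$ is a *strong solution* on $(0,T)$ if the following hold.

- The fields $u(t),B(t)\in L^6$ are divergence free, and $\mathcal N_{T'}<\infty$ for all $T'<T$.
- With $X$ the flow of $u$, we have $\rho(t,X(t,y))=\rho_0(y)$, and $(u,B)(t,X(t,\cdot))-(u_0,B_0)\to0$ in $L^2$ as $t\to0$.
- For a.e. $t$, the current $J$ vanishes a.e. outside $\Omega_t=X(t,\Omega)$, and
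$$\int\rho D_tu\cdot\Phi+\nabla u:\nabla\Phi=\int(J\times B)\cdot\Phi\qquad\text{for all divergence free }\Phi\in H^1,\tag{1.4}$$
$$\int(D_tB-B\cdot\nabla u)\cdot\Phi+\int_{\Omega_t}\sigma(\rho)^{-1}J\cdot\operatorname{curl}\Phi=0\qquad\text{for all }\Phi\in W(\Omega_t).\tag{1.5}$$

Identity (1.5) is the usual variational form of the laws of Faraday and Ohm in the presence of an insulator [3]. Remark 3.2 explains how to recover $E$.

Our first main result is the following.

**Theorem 1.2.** *Assume (1.2) with $\Omega$ admissible. There is $p_0<\infty$, depending only on $\Omega$ and $\overline\sigma/\underline\sigma$, such that the following holds for every $p\in(p_0,\infty)$.*

*For all data satisfying (1.3), there is $T>0$ such that (1.1) has a unique strong solution on $(0,T)$.*

*Moreover, there are $c,C>0$, depending only on $p$, $\Omega$ and the constants in (1.2), such that if*
$$\|(u_0,B_0)\|_{\dot B^{1/2}_{2,1}}\le c,$$
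*then one can take $T=\infty$, and*
$$\mathcal N_\infty+\sup_{t>0}\|\nabla X(t)-I\|_{\dot B^{3/p}_{p,1}}\le C\|(u_0,B_0)\|_{\dot B^{1/2}_{2,1}}.$$
*On this ball of data, the map $(u_0,B_0)\mapsto\nabla X-I\in L^\infty(\mathbb R^+;\dot B^{3/p}_{p,1})$ is Lipschitz.*

In particular, the maps $X(t,\cdot)$ are $C^1$ diffeomorphisms that are bi-Lipschitz uniformly in time. The conductor therefore never pinches off or touches itself.

When $\sigma$ is bounded below, case (i) puts no condition on the arrangement of the phases. Our second main result shows that this is no longer true for an insulating phase.

**Theorem 1.3.** *Let $\sigma(\rho)=\rho-1$. There is a bounded open set $\Omega$, a countable union of Lipschitz domains with disjoint closures, with the following property. For $\rho_0=1+1_\Omega$ and $u_0=0$, there are fields $B_0$ satisfying (1.3), arbitrarily small in $L^2\cap\dot B^{1/2}_{2,1}$, such that (1.1) has no strong solution on any interval $(0,T)$, for any $p\in(3,\infty)$.*

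**Remark 1.4.** The mechanism behind Theorem 1.3 is the pinch effect in liquid conductors [14]. The inductance of a circuit keeps a current flowing through a narrow neck, and the Lorentz force deforms the neck before the current decays.

**Remark 1.5.** We do not treat vacuum, variable viscosity, or the data spaces $\dot B^{3/r-1}_{r,1}$ with $r>2$ that appear in [20]. Nor do we characterize all conductors for which Theorem 1.2 holds.

Let us describe the proof of Theorem 1.2. For large contrast, the $L^q$ theory controls $J$ only for $q$ slightly above $2$ [13]. This is too weak to make $u$ Lipschitz. However, $J$ solves a scalar conduction problem, and the De Giorgi–Nash theorem places it in a Morrey space that is sufficient. This use of the theorem for Maxwell systems in a fixed medium goes back to Kang and Kim [11] and Yin [19].

We combine it with the Lagrangian method of Danchin and Mucha [5], keeping the density in the linear operator as Xu [18] does. Pulling $B$ back as a one-form makes the constraint in the insulator independent of time. We then use half derivatives in time, because the rough coefficients cannot be differentiated in space.

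The paper is organized as follows. Section 2 introduces the function spaces and the Lagrangian form of (1.1). Section 3 proves the elliptic estimate for the current, and Section 4 the linear estimates. Theorems 1.2 and 1.3 are proved in Sections 5 and 6.

**Notations.** We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$, and use the conventions $(\nabla v)_{ij}=\partial_jv_i$ and $(\operatorname{div}g)_i=\sum_j\partial_jg_{ij}$. We set $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$. A prime denotes a time derivative. The space of divergence free $H^1$ fields is $V$, and $W=W(\Omega)$. We fix a smooth function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

## 2. Preliminaries

Let $\alpha\in(0,\frac12)$ be the exponent given by Proposition 3.1 below, and let $p>p_0:=2+1/\alpha$. Set
$$\mathcal A=\dot B^{3/p}_{p,1},\qquad\|f\|_{\mathcal M}=\|f\|_2+\sup_{x,\,r>0}r^{-\frac12-\alpha}\|f\|_{L^2(B(x,r))}.$$
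The space $\mathcal A$ is an algebra of bounded continuous functions, and its norm is invariant under dyadic dilations [4]. Since $0<3/p<1$, it is preserved by composition with bi-Lipschitz maps. Smooth homogeneous Fourier multipliers of degree $0$ are bounded on $\mathcal A$ and on $\mathcal M$ [4, 16]. Also $H^1\subset\mathcal M$ and $L^\infty\cdot\mathcal M\subset\mathcal M$.

**Lemma 2.1.** *Smooth homogeneous Fourier multipliers of degree $-1$ map $\mathcal M$ into $\mathcal A$.*

*Proof.* Let $\dot\Delta_n$ be the dyadic blocks. Cutting $\mathbb R^3$ into cubes of side $2^{-n}$ gives $\|\dot\Delta_nf\|_\infty\le C2^{n(1-\alpha)}\|f\|_{\mathcal M}$. We interpolate with $L^2$ for $n\ge0$ and use Bernstein's inequality for $n<0$. This gives
$$2^{n(\frac3p-1)}\|\dot\Delta_nf\|_p\le C\|f\|_{\mathcal M}\begin{cases}2^{-n(\alpha(p-2)-1)/p},&n\ge0,\\2^{n/2},&n<0.\end{cases}$$
The right side is summable. ∎

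**Space-time norms.** Let $\mathcal I=(1,16)$. For a space $E$ of functions of $y$, write $H^s_tE=H^s(\mathcal I;E)$, where $s\in\{0,\frac12,1\}$ and
$$\|f\|^2_{H_t^{1/2}E}=\|f\|^2_{L^2_tE}+\iint_{\mathcal I^2}\frac{\|f(t)-f(t')\|_E^2}{|t-t'|^2}\,dt\,dt'.$$
If the product maps $E_1\times E_2$ into $E_3$, then
$$H^1_tE\subset H^{1/2}_tE\subset L^4_tE,\qquad H^1_tE_1\cdot H^s_tE_2\subset H^s_tE_3.\tag{2.1}$$
For $s=\frac12$, the product rule follows from Hardy's inequality $\int\|f(t)-f(t')\|^2|t-t'|^{-2}dt\le C\|f'\|^2_{L^2_t}$. Define
$$\mathcal G=H^1_tL^2\cap L^2_t\mathcal A,\quad\mathcal F=H^{1/2}_tL^2\cap L^2_t\mathcal M,\quad\mathcal J=H^1_tL^2\cap H^{1/2}_t\mathcal M,\quad\mathcal B=H^{1/2}_t\mathcal A.$$
By (2.1), multiplication by elements of $H^1_t\mathcal A$ is bounded on these four spaces and on $H^{1/2}_tL^2$. Moreover,
$$\mathcal J\cdot\mathcal B\subset\mathcal F,\qquad\mathcal G\cdot\mathcal B\subset H^{1/2}_tL^2,\qquad\mathcal G\cdot H^1_tL^6\subset H^{1/2}_tL^2.\tag{2.2}$$
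The first two inclusions follow from (2.1). For the third, interpolation between $L^2$ and $L^\infty$ gives $\|f(\cdot+\tau)-f\|_{L^2_tL^3}\le C\tau^{2/3}\|f\|_{\mathcal G}$, so that $\mathcal G\subset H^{1/2}_tL^3$.

To each function on $(0,\infty)\times\mathbb R^3$ we assign a degree $d$. Velocities and magnetic fields have degree $1$, and coefficients have degree $0$. A space derivative adds $1$ and a time derivative adds $2$. Given $T\in(0,\infty]$, put
$$f_k(t,y)=2^{kd}f(4^kt,2^ky),\qquad\|f\|_{d,E}=\sum_{k\in\mathbb Z}w_k\|f_k\|_E,\qquad w_k=\min\{1,(4^{-k}T)^{1/8}\}.$$
Note that $w_k\le2^{|k-l|/4}w_l$. No constant below depends on $T$. If $\|f'\|_{3,L^2_tL^2}<\infty$, then $f'\in L^1(0,t;L^2)$ for every finite $t$.

Let $\mathfrak M$ be the space of matrix fields $M=\int_0^tM'$ with finite norm $\|M\|_{\mathfrak M}=\sum_k\|(M')_k\|_{\mathcal G}$.

**Lemma 2.2.** *The space $\mathfrak M$ is a Banach algebra. For $M\in\mathfrak M$ and $E\in\{\mathcal G,\mathcal F,\mathcal J,\mathcal B\}$,*
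$$\|Mf\|_{d,E}\le C\|M\|_{\mathfrak M}\|f\|_{d,E}.$$
*If $f=f(0)+\int_0^tf'$ with $f(0)\in L^3$, then $Mf=\int_0^t(Mf)'$, and*
$$\|(Mf)'\|_{3,H^{1/2}_tL^2}\le C\|M\|_{\mathfrak M}\Big(\|f'\|_{3,H^{1/2}_tL^2}+\min\{\|f\|_{1,\mathcal B},\|\nabla f\|_{2,\mathcal G}\}\Big).$$

*Proof.* Scaling gives $\int_0^\infty\|M'\|_{\mathcal A}dt\le C\|M\|_{\mathfrak M}$. Hence $\sup_k\|M_k\|_{H^1_t\mathcal A}\le C\|M\|_{\mathfrak M}$. This proves the first estimate and, by the Leibniz rule, the algebra property. The second estimate follows from $(Mf)'=Mf'+M'f$, (2.2) and Sobolev's inequality. Finally, $\|M(t)\|_6\le Ct^{1/4}\|M\|_{\mathfrak M}$. Therefore
$$\|Mf(t)\|_2\le\|M(t)\|_6\|f(0)\|_3+\|M(t)\|_\infty\|f(t)-f(0)\|_2\to0\quad\text{as }t\to0.\qquad∎$$

Next we decompose $B_0$ into frequency pieces that carry no current in the insulator.

**Lemma 2.3.** *Let $\Omega$ be admissible and let $B_0$ satisfy (1.3). Then $B_0=\sum_{l\in\mathbb Z}B^l$ in $L^3$, where $B^l\in V\cap W$ depends linearly on $B_0$ and*
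$$\sum_lc_l(B_0)\le C\|B_0\|_{\dot B^{1/2}_{2,1}},\qquad c_l(B_0):=2^{-l/2}\|B^l\|_2+2^{l/2}\|\nabla B^l\|_2.$$

*Proof.* Let $\omega(\ell)=\sup_{|y|\le\ell}\|B_0(\cdot+y)-B_0\|_2$. Then $\sum_l2^{-l/2}\omega(2^l)+\|B_0\|_3\le C\|B_0\|_{\dot B^{1/2}_{2,1}}$. Let $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$ be a mollifier. We have
$$\|\varphi_\ell*B_0-B_0\|_2+\ell\|\nabla\varphi_\ell*B_0\|_2\le C\omega(\ell).$$
In cases (i) and (ii), take $B^l=(\varphi_{2^l}-\varphi_{2^{l+1}})*B_0$. In case (ii), we choose $\varphi$ supported in the cone $\{x_3>\|\nabla\gamma\|_\infty|(x_1,x_2)|\}$, so that $\operatorname{curl}B^l$ is supported in $\overline\Omega$.

In case (iii) we use the mollification of [7]. Gluing the outward vertical directions of the boundary charts gives a field $\nu\in C_c^\infty$ and numbers $\kappa>0$, $l_0\in\mathbb Z$ such that
$$\operatorname{dist}(x+\ell\nu(x),\Omega)>\kappa\ell\qquad\text{for }x\notin\Omega,\ 0<\ell\le2^{l_0}.$$
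Take $\varphi$ supported in $B(0,\kappa)$ and set
$$\mathcal S_\ell B_0(x)=(I+\ell\nabla\nu(x))^T(\varphi_\ell*B_0)(x+\ell\nu(x)).$$
This is the pull-back of a one-form, so its curl vanishes outside $\Omega$. After decreasing $l_0$ if necessary,
$$\|\mathcal S_\ell B_0-B_0\|_2+\ell\|\nabla\mathcal S_\ell B_0\|_2\le C(\omega(\ell)+\ell\|B_0\|_3).$$
Put $B^l=\mathbb P(\mathcal S_{2^l}-\mathcal S_{2^{l+1}})B_0$ for $l<l_0$, put $B^{l_0}=\mathbb P\mathcal S_{2^{l_0}}B_0$, and put $B^l=0$ for $l>l_0$. The piece $B^{l_0}$ lies in $L^2$, because $\|B^{l_0}\|_2\le C\|\operatorname{curl}B^{l_0}\|_{6/5}$ and its curl is supported in $\overline\Omega$.

In all cases $\|B^l\|_3\le Cc_l(B_0)$, and the series telescopes to $B_0$. ∎

We decompose $u_0$ as in case (i), and write $\varepsilon_T(\cdot)=\sum_lw_lc_l(\cdot)$. Then
$$\varepsilon_\infty(u_0)+\varepsilon_\infty(B_0)\le C\|(u_0,B_0)\|_{\dot B^{1/2}_{2,1}},\qquad\varepsilon_T(u_0)+\varepsilon_T(B_0)\to0\ \text{ as }T\to0.\tag{2.3}$$

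**Lagrangian variables.** For a matrix field $F=\nabla X$, put
$$K=\operatorname{adj}F,\qquad\Gamma=KK^T,\qquad G=F^TF.$$
Piola's identity gives $\operatorname{div}(Kv)=\operatorname{tr}(\nabla v\,K)$. If $X$ is the flow of a strong solution, then $\det F=1$ and $K=F^{-1}$. Set
$$v=u\circ X,\qquad h=F^T(B\circ X).$$
The transformation rules for one-forms and two-forms give
$$\operatorname{curl}h=K(J\circ X),\qquad\Gamma h=K(B\circ X),\qquad(\Gamma h)'=K\big((D_tB-B\cdot\nabla u)\circ X\big),$$
and $\operatorname{div}(\Gamma h)=(\operatorname{div}B)\circ X$. The map $\Phi\mapsto F^T(\Phi\circ X)$ is a bijection from $W(\Omega_t)$ onto $W$. Hence the conditions on $B$ become: $\operatorname{curl}h=0$ a.e. outside $\Omega$, and
$$\int(\Gamma h)'\cdot\phi+\int_\Omega\sigma_0^{-1}G\operatorname{curl}h\cdot\operatorname{curl}\phi=0\qquad\text{for all }\phi\in W.\tag{2.4}$$
Taking for $\phi$ a gradient shows that (2.4) propagates $\operatorname{div}(\Gamma h)=0$. The conditions on $u$ become: $\operatorname{tr}(\nabla v\,K)=0$, and
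$$\int\rho_0v'\cdot\phi+\nabla v\,\Gamma:\nabla\phi=\int\mathsf f\cdot\phi\qquad\text{for all }\phi\in H^1\text{ with }\operatorname{tr}(\nabla\phi\,K)=0,\tag{2.5}$$
where $\mathsf f=(F\operatorname{curl}h)\times(K^Th)$.

Let $T'<T$. For a strong solution, the equation $F'=(\nabla u\circ X)F$ shows that $F-I$ is bounded in $\mathcal A$ on $(0,T')$, and that $\|F(t)-I\|_6\to0$ as $t\to0$. The norm $\|\nabla v\|_{2,\mathcal G}$, restricted to $(0,T')$, is therefore finite. Moreover,
$$\|h'\|_2\le C\big(\|D_tB\|_2+\|\nabla u\|_3\|B\|_6\big).$$
Thus $v-u_0$ and $h-B_0$ belong to $W^{1,1}(0,T';L^2)$ and vanish at $t=0$.

## 3. Elliptic estimates for the current

**Proposition 3.1.** *Assume (1.2) with $\Omega$ admissible. There are $\alpha\in(0,\frac12)$ and $C$ such that the following holds for $(\Omega,\sigma_0)$ and for all its dilates $(2^{-k}\Omega,\sigma_0(2^k\cdot))$.*

*Let $j,\beta\in L^2$ be divergence free in $\mathbb R^3$, with $j=0$ outside $\Omega$. Let $e\in\mathcal M$, and suppose that*
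$$\int\beta\cdot\phi+\int_\Omega\sigma_0^{-1}(j+e)\cdot\operatorname{curl}\phi=0\qquad\text{for all }\phi\in W.\tag{3.1}$$
*Then*
$$\|j\|_{\mathcal M}\le C\big(\|j\|_2+\|e\|_{\mathcal M}+\|\beta\|_2\big).\tag{3.2}$$

*Proof.* **Step 1.** Reduction to a scalar equation.

Let $\Theta=-\operatorname{curl}(-\Delta)^{-1}\beta$, so that $\|\Theta\|_6\le C\|\beta\|_2$. If $\xi\in C_c^\infty(\Omega)$ is divergence free, then $\phi=\operatorname{curl}(-\Delta)^{-1}\xi$ belongs to $W$ and $\operatorname{curl}\phi=\xi$. By (3.1), the field $\sigma_0^{-1}(j+e)-\Theta$ is orthogonal to every such $\xi$. By de Rham's theorem it equals $\nabla\varphi$ in $\Omega$, for some $\varphi\in H^1_{\rm loc}(\overline\Omega)$. Thus
$$j=\sigma_0\nabla\varphi+\mathsf g\ \text{ in }\Omega,\qquad\mathsf g=\sigma_0\Theta-e.\tag{3.3}$$
Since $\operatorname{div}j=0$ in $\mathbb R^3$, the function $\varphi$ solves $\operatorname{div}(\sigma_0\nabla\varphi+\mathsf g)=0$ with the conormal boundary condition.

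**Step 2.** Decay on small balls.

We use the De Giorgi–Nash theorem in the following form [9, Chapters 3 and 4]. Let $a$ be a real, symmetric, measurable and uniformly elliptic matrix field, and let $\operatorname{div}(a\nabla\varphi+\mathsf g)=0$ in $B_R\subset\mathbb R^3$. Then, for $r\le R$,
$$\int_{B_r}|\nabla\varphi|^2\le C\Big(\frac rR\Big)^{1+2\alpha_0}\int_{B_R}|\nabla\varphi|^2+C\int_{B_R}|\mathsf g|^2,\tag{3.4}$$
where $\alpha_0>0$ and $C$ depend only on the ellipticity constants.

Flattening a Lipschitz graph and reflecting evenly turns the conormal problem into an interior problem of this type. So (3.4) holds for the intersections of $\Omega$ with balls centered in $\overline\Omega$, for $R\le R_0$. Here $R_0=\infty$ in cases (i) and (ii). In case (iii), $R_0$ is a fixed multiple of $\operatorname{diam}\Omega$. The constants are invariant under dilations.

Fix $\alpha<\min\{\alpha_0,\frac12\}$ and let $R=\min\{1,R_0\}$. Put $m=\|e\|_{\mathcal M}+\|\beta\|_2$. For $r\le1$, Hölder's inequality gives $\|\mathsf g\|_{L^2(B_r)}\le Cr^{1/2+\alpha}m$. The standard iteration of (3.4) then yields
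$$\sup_{x,\,r>0}r^{-\frac12-\alpha}\|j\|_{L^2(B(x,r))}\le C\big(R^{-\frac12-\alpha}\|j\|_2+m\big),\tag{3.5}$$
the range $r\ge R$ being trivial. This proves (3.2) if $R=1$.

**Step 3.** Small conductors.

If $R<1$, then $\Omega$ lies in a ball of radius $CR$. Extending $\varphi$ to a function in $H^1(\mathbb R^3)$ shows that $\int j\cdot\nabla\varphi=0$. Multiplying (3.3) by $\sigma_0^{-1}j$, we get
$$\|j\|_2\le C\|\mathsf g\|_{L^2(\Omega)}\le CR^{1/2+\alpha}m.$$
Inserting this into (3.5) completes the proof. ∎

**Remark 3.2.** Apply Step 1 in $\Omega_t$ to (1.5), with $\beta=D_tB-B\cdot\nabla u$ and $e=0$, and extend $\varphi$ to $\mathbb R^3$. Then $E=\Theta+\nabla\varphi-u\times B$ satisfies the third line of (1.1).

## 4. Linear estimates

We begin with an estimate for time-independent coefficients. Let $\mathcal V$ be $V$ or $V\cap W$. Let $m(y)$ be measurable and bounded above and below by positive constants. Let $a$ be a symmetric bilinear form, bounded on $\dot H^1$, with $a(\phi,\phi)\ge c\|\nabla\phi\|_2^2$ on $\mathcal V$.

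**Lemma 4.1.** *Let $U_0=\sum_lU^l$ with $U^l\in\mathcal V$, as in Lemma 2.3. Given $f$ and $g$, there is $U=U_0+\int_0^tU'$, depending linearly on $(U_0,f,g)$, such that for a.e. $t$*
$$\int mU'\cdot\phi+a(U,\phi)=\int f\cdot\phi+g:\nabla\phi\qquad\text{for all }\phi\in\mathcal V,$$
*and*
$$\|\nabla U\|_{2,H^1_tL^2}+\|U'\|_{3,H^{1/2}_tL^2}\le C\big(\varepsilon_T(U_0)+\|f\|_{3,H^{1/2}_tL^2}+\|g\|_{2,H^1_tL^2}\big).$$
*The field $U$ is divergence free. If $\mathcal V=V\cap W$, its curl vanishes a.e. outside $\Omega$.*

*Proof.* Let $H$ be the closure of $\mathcal V$ in $L^2(m\,dy)$. Let $A\ge0$ be the self-adjoint operator on $H$ associated with $a$, and let $S=A^{1/2}$. By the Riesz theorem, the equation takes the form
$$U'+AU=\tilde f+S\tilde g,$$
where $\tilde f,\tilde g\in H$ are obtained from $f,g$ by bounded linear maps that do not depend on time.

Choose $\vartheta\in C_c^\infty(\mathcal I)$ with $\sum_l\vartheta(4^{-l}t)=1$. Let $U_{(l)}$ be the solution with data $U^l$ and sources $\vartheta(4^{-l}t)(\tilde f,\tilde g)$. We claim that
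$$\|(\nabla U_{(l)})_k\|_{H^1_tL^2}+\|(U_{(l)}')_k\|_{H^{1/2}_tL^2}\le C2^{-|k-l|/2}\big(c_l+\|f_l\|_{H^{1/2}_tL^2}+\|g_l\|_{H^1_tL^2}\big).\tag{4.1}$$
Rescaling time replaces $A$ by $4^lA$, and the bounds below hold for every $A\ge0$. So we may take $l=0$.

For the free part $Y=e^{-tA}U^0$, the spectral theorem gives, for $n=0,1$,
$$\|(t\partial_t)^nSY\|_H+t^{1/2}\|(t\partial_t)^nY'\|_H\le C\min\{\|SU^0\|_H,\ t^{-1/2}\|U^0\|_H\}.$$
This implies (4.1) for that part.

The forced part $Y$ vanishes for $t\le1$. Take the Fourier transform in time of $e^{-t}Y$, and use
$$\langle\tau\rangle+\langle\tau\rangle^{1/2}\mu^{1/2}+\mu\le C|1+i\tau+\mu|\qquad(\mu\ge0).$$
Plancherel's theorem gives
$$\|e^{-t}Y\|_{H^{3/2}(\mathbb R;H)}+\|e^{-t}SY\|_{H^1(\mathbb R;H)}\le C\big(\|\vartheta\tilde f\|_{H^{1/2}(\mathbb R;H)}+\|\vartheta\tilde g\|_{H^1(\mathbb R;H)}\big).$$
This proves (4.1) for $k\le2$. For $t\ge16$ we have $Y(t)=e^{-(t-16)A}Y(16)$, so the bound for the free part covers $k\ge3$.

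Finally, $\sum_kw_k2^{-|k-l|/2}\le Cw_l$. Hence $U=\sum_lU_{(l)}$ converges and has the stated properties. ∎

From now on, $F$ denotes the gradient of a family of $C^1$ maps, with $\|F-I\|_{\mathfrak M}\le\delta\le1$. We do not assume that $\det F=1$. The matrices $K-I$, $\Gamma-I$ and $G-I$ are polynomials in $F-I$ without constant term. By Lemma 2.2, they are $O(\delta)$ in $\mathfrak M$ and depend on $F$ in a Lipschitz way.

We first solve the magnetic equation, using the norm
$$\|h\|_{\mathbb H}=\|h\|_{1,\mathcal B}+\|h'\|_{3,H^{1/2}_tL^2}+\|\operatorname{curl}h\|_{2,\mathcal J}.$$

**Proposition 4.2.** *If $\delta$ is small enough, then (2.4) has a solution $h=B_0+\int_0^th'$, with $\operatorname{curl}h=0$ a.e. outside $\Omega$ and $\|h\|_{\mathbb H}\le C\varepsilon_T(B_0)$. The solution $\tilde h$ constructed from $(\tilde F,\tilde B_0)$ satisfies*
$$\|h-\tilde h\|_{\mathbb H}\le C\varepsilon_T(B_0-\tilde B_0)+C\|F-\tilde F\|_{\mathfrak M}\|\tilde h\|_{\mathbb H}.$$

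*Proof.* Given $R=\int_0^tR'$ and $e$, consider first the problem
$$\int(h-R)'\cdot\phi+\int_\Omega\sigma_0^{-1}(\operatorname{curl}h+e)\cdot\operatorname{curl}\phi=0\qquad\text{for all }\phi\in W.\tag{4.2}$$
We construct a solution, linear in $(B_0,R,e)$, such that
$$\|h\|_{\mathbb H}\le C\big(\varepsilon_T(B_0)+\|R\|_{1,\mathcal B}+\|R'\|_{3,H^{1/2}_tL^2}+\|e\|_{2,\mathcal J}\big).\tag{4.3}$$

Apply Lemma 4.1 with $\mathcal V=V\cap W$, $m=1$ and $a(\phi,\psi)=\int_\Omega\sigma_0^{-1}\operatorname{curl}\phi\cdot\operatorname{curl}\psi$. The right side is $\int R'\cdot\phi-\int_\Omega\sigma_0^{-1}e\cdot\operatorname{curl}\phi$. Let $U$ be the solution and set $h=U+\mathbb QR$.

The field $\beta=(h-R)'=U'-\mathbb PR'$ is divergence free, and $\mathbb P$ maps $W$ into $V\cap W$ without changing the curl. So (4.2) holds for all $\phi\in W$. Lemma 4.1 bounds $h'$ and $\beta$ in $H^{1/2}_tL^2$, and $j=\operatorname{curl}h$ in $H^1_tL^2$.

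For each $k$, apply Proposition 3.1 to $(j_k,e_k,\beta_k)$ and to its differences in time. This gives
$$\|j_k\|_{H^{1/2}_t\mathcal M}\le C\big(\|j_k\|_{H^1_tL^2}+\|e_k\|_{\mathcal J}+\|\beta_k\|_{H^{1/2}_tL^2}\big).$$
Since $h=\operatorname{curl}(-\Delta)^{-1}j+\mathbb QR$, Lemma 2.1 gives $\|h_k\|_{\mathcal B}\le C(\|j_k\|_{\mathcal J}+\|R_k\|_{\mathcal B})$. Summing over $k$ proves (4.3).

Equation (2.4) is (4.2) with
$$R=(I-\Gamma)h,\qquad e=(G-I)\operatorname{curl}h.$$
By Lemma 2.2, these sources contribute at most $C\delta\|h\|_{\mathbb H}$ to the right side of (4.3). For small $\delta$, the contraction principle gives the solution and its bound.

For two sets of data, the differences of the sources are bounded by $C\delta\|h-\tilde h\|_{\mathbb H}+C\|F-\tilde F\|_{\mathfrak M}\|\tilde h\|_{\mathbb H}$. This gives the last estimate. ∎

We now turn to the momentum equation. The pressure is split into two parts, and we set
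$$\|(v,P_1,P_2)\|_{\mathbb U}=\|\nabla v\|_{2,\mathcal G}+\|v'\|_{3,\mathcal F}+\|P_1\|_{2,\mathcal G}+\|\nabla P_2\|_{3,\mathcal F}.$$

**Proposition 4.3.** *If $\delta$ is small enough, then for every given $\mathsf f$ there is a triple $\mathbf v=(v,P_1,P_2)$, with $v=u_0+\int_0^tv'$, such that*
$$\rho_0v'-\operatorname{div}(\nabla v\,\Gamma-P_1K^T)+K^T\nabla P_2=\mathsf f,\qquad\operatorname{tr}(\nabla v\,K)=0,\tag{4.4}$$
*and $\|\mathbf v\|_{\mathbb U}\le C(\varepsilon_T(u_0)+\|\mathsf f\|_{3,\mathcal F})$. In particular, (2.5) holds. The solution $\tilde{\mathbf v}$ constructed from $(\tilde F,\tilde u_0,\tilde{\mathsf f})$ satisfies*
$$\|\mathbf v-\tilde{\mathbf v}\|_{\mathbb U}\le C\big(\varepsilon_T(u_0-\tilde u_0)+\|\mathsf f-\tilde{\mathsf f}\|_{3,\mathcal F}+\|F-\tilde F\|_{\mathfrak M}\|\tilde{\mathbf v}\|_{\mathbb U}\big).$$

*Proof.* Given $f$, $g$ and $R=\int_0^tR'$, consider first
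$$\rho_0v'-\Delta v+\nabla P_1+\nabla P_2=f+\operatorname{div}g,\qquad\operatorname{div}v=\operatorname{div}R.\tag{4.5}$$
We construct a solution, linear in the data, such that
$$\|\mathbf v\|_{\mathbb U}\le C\big(\varepsilon_T(u_0)+\|f\|_{3,\mathcal F}+\|(g,\operatorname{div}R)\|_{2,\mathcal G}+\|R'\|_{3,H^{1/2}_tL^2}\big).\tag{4.6}$$

Let $U$ be given by Lemma 4.1 with $\mathcal V=V$, $m=\rho_0$, $a(\phi,\psi)=\int\nabla\phi:\nabla\psi$, and sources $f-\rho_0\mathbb QR'$ and $-g$. Set $v=U+\mathbb QR$. Since $\nabla\mathbb QR=\nabla^2\Delta^{-1}\operatorname{div}R$, we obtain the bounds for $\nabla v$ in $H^1_tL^2$ and for $v'$ in $H^{1/2}_tL^2$. In particular $(v')_k\in L^2_tH^1\subset L^2_t\mathcal M$, so $v'$ and $\rho_0v'$ are bounded in $\mathcal F$.

At each fixed time,
$$\nabla U=\nabla(-\Delta)^{-1}\mathbb P(f-\rho_0v')+\nabla(-\Delta)^{-1}\mathbb P\operatorname{div}g.$$
By Lemma 2.1, this bounds $\nabla v$ in $L^2_t\mathcal A$. Finally, (4.5) and (4.6) hold with
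$$P_1=\operatorname{div}R+\Delta^{-1}\operatorname{div}\operatorname{div}g,\qquad\nabla P_2=\mathbb Q(f-\rho_0v').$$

System (4.4) is (4.5) with
$$f=\mathsf f+(I-K^T)\nabla P_2,\qquad g=\nabla v\,(\Gamma-I)+P_1(I-K^T),\qquad R=(I-K)v.$$
Piola's identity gives $\operatorname{div}R=\operatorname{tr}(\nabla v\,(I-K))$. By Lemma 2.2, all these sources other than $\mathsf f$ contribute at most $C\delta\|\mathbf v\|_{\mathbb U}$ to the right side of (4.6). Existence and both estimates follow as in Proposition 4.2.

If $\phi\in H^1$ and $\operatorname{tr}(\nabla\phi\,K)=0$, then $K^T:\nabla\phi=0$, and $K\phi$ is a divergence free $L^2$ field. Both pressure terms therefore vanish when (4.4) is tested with $\phi$. This gives (2.5). ∎

## 5. Proof of Theorem 1.2

Write $\varepsilon=\varepsilon_T(u_0)+\varepsilon_T(B_0)$. By (2.3), we can make $\varepsilon$ as small as we wish. For small data we take $T=\infty$, and for arbitrary data we take $T$ small. Let $\chi_T(t)=\chi(t/T)$, with $\chi_\infty=1$.

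**Step 1.** The fixed point.

Let $\mathbb B$ be the complete metric space of fields $\bar v$, with $\bar v(t)\in L^6$, such that $\|\nabla\bar v\|_{2,\mathcal G}\le\delta_0$. For $\bar v\in\mathbb B$, put
$$X=y+\int_0^t\chi_T\bar v,\qquad F=\nabla X.$$
The function $\chi_T(4^k\cdot)$ is bounded in $C^1(\mathcal I)$ uniformly in $k$, and it vanishes on $\mathcal I$ unless $w_k\ge\frac12$. Hence $\|F-I\|_{\mathfrak M}\le C\|\nabla\bar v\|_{2,\mathcal G}$. We fix $\delta_0$ so small that Section 4 applies and $\|F-I\|_\infty\le\frac12$.

Let $h$ be given by Proposition 4.2, and set
$$\mathsf f=\chi_T\,(F\operatorname{curl}h)\times(K^Th).$$
By (2.2) and Lemma 2.2, $\|\mathsf f\|_{3,\mathcal F}\le C\|h\|^2_{\mathbb H}\le C\varepsilon^2$. Let $\Psi(\bar v)=v$ be the velocity given by Proposition 4.3.

The estimates of the two propositions, together with the bilinearity of $\mathsf f$ in $h$, give for $\varepsilon\le1$
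$$\|\nabla\Psi(\bar v)\|_{2,\mathcal G}\le C\varepsilon,\qquad\|\nabla\Psi(\bar v_1)-\nabla\Psi(\bar v_2)\|_{2,\mathcal G}\le C\varepsilon\|\nabla\bar v_1-\nabla\bar v_2\|_{2,\mathcal G}.\tag{5.1}$$
For small $\varepsilon$, the map $\Psi$ has a fixed point $v$ with $\|\nabla v\|_{2,\mathcal G}\le\delta_0/2$. When $T=\infty$, the same estimates show that $\Psi(\bar v)$ is Lipschitz in the data, uniformly in $\bar v$. The fixed point, and hence $F-I\in\mathfrak M$, is therefore Lipschitz in the data.

**Step 2.** Return to Eulerian variables.

On $(0,T)$ we have $X'=v$ and $(\det F)'=\operatorname{tr}(\nabla v\,K)=0$. So $X(t,\cdot)$ is a volume-preserving $C^1$ diffeomorphism. Define
$$\rho=\rho_0\circ X^{-1},\qquad u=v\circ X^{-1},\qquad B=(K^Th)\circ X^{-1}.$$
The identities at the end of Section 2 turn (2.4) and (2.5) into (1.5) and (1.4). They also give $\operatorname{div}u=\operatorname{div}B=0$, and $J=0$ a.e. outside $\Omega_t$. Moreover,
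$$\nabla u\circ X=\nabla v\,K,\quad D_tu\circ X=v',\quad\nabla D_tu\circ X=\nabla v'\,K,\quad D_tB\circ X=(K^Th)',$$
and $\|\nabla B\|_2=\|J\|_2\le C\|\operatorname{curl}h\|_2$. The bounds on $\mathbf v$ and $h$, with Lemma 2.2, therefore give $\mathcal N_T\le C\varepsilon$ and the initial conditions. They also give $\sup_{t<T}\|F(t)-I\|_{\mathcal A}\le C\varepsilon$.

**Step 3.** Uniqueness.

Let $(\tilde v,\tilde h)$ be the Lagrangian variables of any strong solution on $(0,T)$ with the same data. We do not assume that this solution is small. Let $D=\tilde v-v$. Denote by $[D]_s$ the norm $\|\nabla D\|_{2,\mathcal G}$ with all time integrals restricted to $t<s$. It is finite for $s<T$, by Section 2.

Let $t_0\ge0$ be the largest time such that $D=0$ on $(0,t_0)$, and suppose that $t_0<T$. By dominated convergence, $[D]_s\to0$ as $s\downarrow t_0$. Define
$$\hat D(t)=D(t)\ \text{ for }t\le s,\qquad\hat D(t)=\chi(2t/s-1)\,D(2s-t)\ \text{ for }t>s,$$
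where the second expression is understood to be zero for $t\ge3s/2$. Then $\|\nabla\hat D\|_{2,\mathcal G}\le C[D]_s$. For $s$ close to $t_0$, the field $\bar v=v+\hat D$ thus belongs to $\mathbb B$. On $(0,s)$, the matrix $F$ built from $\bar v$ is the gradient of the flow of the second solution.

We claim that $\Psi(\bar v)=\tilde v$ on $(0,s)$. Let $z$ be the difference between $\tilde h$ and the magnetic field built from $\bar v$. Then $z\in W^{1,1}(0,s;L^2)$, $z(0)=0$, and $z(t)\in W$ for a.e. $t$. Testing (2.4) with $z$ gives
$$\frac d{dt}\int\Gamma z\cdot z\le\|\Gamma'\|_\infty\|z\|_2^2.$$
Since $\Gamma'\in L^1(0,s;L^\infty)$, Gronwall's lemma gives $z=0$, so the two Lorentz forces agree. Testing (2.5) with $\tilde v-\Psi(\bar v)$ then gives
$$\frac d{dt}\int\rho_0|\tilde v-\Psi(\bar v)|^2\le0,$$
which proves the claim.

By (5.1),
$$[D]_s\le\|\nabla\Psi(\bar v)-\nabla\Psi(v)\|_{2,\mathcal G}\le C\varepsilon[D]_s.$$
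For small $\varepsilon$ this forces $D=0$ on $(0,s)$, contradicting the choice of $t_0$. Hence $\tilde v=v$ on $(0,T)$. The flows coincide, and the argument for $z$ gives $\tilde h=h$. ∎

## 6. Proof of Theorem 1.3

**Step 1.** A steady current through a neck.

We use cylindrical coordinates $(r,\theta,x_3)$ and the oblate spheroidal coordinates defined by
$$r^2=(1+\xi^2)(1-\eta^2),\qquad x_3=\xi\eta,\qquad\xi\in\mathbb R,\quad0<\eta\le1.$$
We set $\eta=0$ on $\{x_3=0,\ r\ge1\}$. Let
$$\mathcal O=\{\eta>\tfrac12\}=\{r^2<\tfrac34+3x_3^2\},\qquad Z=\min\{1-\eta,\tfrac12\}\,\frac{e_\theta}r.$$
In $\mathcal O$ we have $Z=(-x_2,x_1,0)/\big((1+\xi^2)(1+\eta)\big)$. So $Z$ is Lipschitz and divergence free, and
$$|Z|\le C\langle x\rangle^{-1},\qquad|\nabla Z|\le C\langle x\rangle^{-2}.$$
A direct computation gives $\operatorname{curl}Z=1_{\mathcal O}\nabla\arctan\xi$. This is the classical potential flow through an aperture.

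In $\mathcal O$,
$$\operatorname{curl}(\operatorname{curl}Z\times Z)=-r^{-3}\partial_3\big((1-\eta)^2\big)e_\theta\not\equiv0.$$
We can therefore fix a divergence free $\psi\in C_c^\infty$ such that
$$\int(\operatorname{curl}Z\times Z)\cdot\psi=1.\tag{6.1}$$

We close the circuit at a large distance $L$ by setting
$$\omega_L=(\mathcal O\cap\{|x|<2L\})\cup\{L<|x|<2L\},\qquad Z_L=\chi(|x|/L)\,Z.$$
Then $\omega_L$ is a bounded Lipschitz domain, and $Z_L\in V\cap W(\omega_L)$. Moreover $\|Z_L\|_2^2\le CL$ and $\|\nabla Z_L\|_2\le C$.

The field $Z_L$ is almost steady, in the following sense. If $\phi,\operatorname{curl}\phi\in L^2$ and $\operatorname{curl}\phi=0$ a.e. in $\{|x|<L\}\setminus\mathcal O$, then
$$\Big|\int\operatorname{curl}Z_L\cdot\operatorname{curl}\phi\Big|\le CL^{-1/2}\big(\|\phi\|_2+\|\operatorname{curl}\phi\|_2\big).\tag{6.2}$$
To prove this, let $\varphi=\zeta(\eta)\arctan\xi$, where $\zeta$ is smooth, equal to $1$ for $\eta\ge\frac12$ and to $0$ for $\eta\le\frac14$. Then $\varphi$ is smooth on $\mathbb R^3$, and $|\nabla\varphi|\le C\langle x\rangle^{-1}$. Let $\chi_1=\chi(2|x|/L)$.

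On the set where $\operatorname{curl}\phi\ne0$, the difference $\operatorname{curl}Z_L-\chi_1\nabla\varphi$ is $O(L^{-2})$ and vanishes for $|x|>2L$. Its $L^2$ norm on that set is thus $O(L^{-1/2})$. Furthermore,
$$\int\chi_1\nabla\varphi\cdot\operatorname{curl}\phi=\int(\nabla\chi_1\times\nabla\varphi)\cdot\phi,\qquad\|\nabla\chi_1\times\nabla\varphi\|_2\le CL^{-1/2}.$$
This proves (6.2).

**Step 2.** The conductor and the data.

Let $L_n=2^n$ and $\tau_n=L_n^{3/4}$. For scales $\ell_n$ and points $x_n$ to be chosen, set
$$B^{(n)}(x)=\tau_n^{-1/2}\ell_n^{-1}Z_{L_n}\Big(\frac{x-x_n}{\ell_n}\Big).$$
Then $\|B^{(n)}\|_2^2\le CL_n\ell_n/\tau_n$ and $\|\nabla B^{(n)}\|_2^2\le C/(\tau_n\ell_n)$. By interpolation,
$$\|B^{(n)}\|_{\dot B^{1/2}_{2,1}}\le CL_n^{-1/8}.$$
Choose $\ell_n$ inductively, decreasing so fast that $\sum L_n\ell_n<\infty$ and
$$(\tau_n\ell_n)^{1/2}\sum_{m<n}\|\nabla B^{(m)}\|_2\to0,\qquad\ell_n^{-1/2}\sum_{m>n}\|B^{(m)}\|_2\to0.\tag{6.3}$$
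Choose the points $x_n$ so that the balls $B(x_n,3L_n\ell_n)$ are disjoint and lie in a bounded set. Put
$$\Omega=\bigcup_n(x_n+\ell_n\omega_{L_n}),\qquad B_0=\sum_{n\ge n_0}B^{(n)}.$$
Then $B_0$ satisfies (1.3), and it is arbitrarily small in $L^2\cap\dot B^{1/2}_{2,1}$ when $n_0$ is large.

Suppose that a strong solution exists on some interval $(0,T)$. For large $n$, replace $(u,B)$ by $\ell_n(u,B)(\ell_n^2t,x_n+\ell_nx)$, rescale $\rho$ and $\Omega$ accordingly, and keep the same notation. We work on $(0,\tau_n)$, which corresponds to the original interval $(0,\tau_n\ell_n^2)$. This interval shrinks to zero. By scale invariance, interpolation and the finiteness of $\mathcal N$,
$$\delta_n:=\int_0^{\tau_n}\Big(\|\nabla u\|_\infty+\|D_tu\|_3+\tau_n^{-1/2}\|\nabla u\|_3\Big)dt\longrightarrow0.\tag{6.4}$$
In particular, $F$, $K$, $\Gamma$ and $G$ differ from $I$ by $O(\delta_n)$ uniformly. Testing (1.4) with $\Phi(t,x)=\psi(x-X(t,0))$ gives
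$$\Big|\int_0^{\tau_n}\!\!\int(J\times B)\cdot\Phi\,dx\,dt\Big|\le C\delta_n\longrightarrow0.\tag{6.5}$$
We shall show that the integral in (6.5) tends to $1$.

**Step 3.** Persistence of the current.

Let $h$ be the Lagrangian magnetic field of the rescaled solution, multiplied by $\tau_n^{1/2}$. It solves (2.4). Let $\bar h\in V\cap W$ be the field $\sum_{n_0\le m\le n}B^{(m)}$, rescaled and multiplied in the same way, and let $z=h-\bar h$. By (6.3),
$$\|\nabla(\bar h-Z_{L_n})\|_2=o(1),\qquad\|z(0)\|_2^2=o(\tau_n).$$
Testing (2.4) with $z$ gives
$$\frac12\frac d{dt}\int\Gamma z\cdot z+\int G\operatorname{curl}z\cdot\operatorname{curl}z=-\frac12\int\Gamma'z\cdot z-\int\Gamma'\bar h\cdot z-\int G\operatorname{curl}\bar h\cdot\operatorname{curl}z.$$
By (6.2) and the bound $\|\nabla\bar h\|_2\le C$, the right side is at most
$$C\|\nabla u\|_\infty\|z\|_2^2+C\big(\|\nabla u\|_3+L_n^{-1/2}\big)\|z\|_2+o(1)\|\operatorname{curl}z\|_2.$$
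Integrating in time and using (6.4), we obtain
$$\sup_{t\le\tau_n}\|z\|_2^2+\int_0^{\tau_n}\|\operatorname{curl}z\|_2^2\,dt\le C\Big(\|z(0)\|_2^2+\delta_n^2\tau_n+\frac{\tau_n^2}{L_n}\Big)+o(\tau_n)=o(\tau_n).$$

Since $\Gamma h$ and $\bar h$ are divergence free, $\mathbb Qz=\mathbb Q((I-\Gamma)h)$. Hence
$$\|z\|_6\le C\|\operatorname{curl}z\|_2+C\delta_n(\|z\|_6+1).$$
It follows that
$$\frac1{\tau_n}\int_0^{\tau_n}\Big(\|\operatorname{curl}h-\operatorname{curl}Z_{L_n}\|_2^2+\|h-Z_{L_n}\|_6^2\Big)dt\longrightarrow0.\tag{6.6}$$

**Step 4.** Conclusion.

In Lagrangian variables, the integral in (6.5) equals
$$\frac1{\tau_n}\int_0^{\tau_n}\!\!\int\big((F\operatorname{curl}h)\times(K^Th)\big)\cdot\psi\big(X(t,y)-X(t,0)\big)\,dy\,dt.$$
We have $|X(t,y)-X(t,0)-y|\le C\delta_n|y|$. So the last factor is supported in a fixed ball and tends to $\psi(y)$ uniformly. On that ball, $Z_{L_n}=Z$ for large $n$. By (6.6) and (6.1), the integral tends to $1$. This contradicts (6.5) and proves Theorem 1.3. ∎
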